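# A short proof of the Chatterjee–Pal phase transition for rank-based Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee and Pal proved that the stationary market weights of $n$ Brownian particles with rank-dependent drifts have one of three limits: a single unit mass, a Poisson–Dirichlet law, or zero. We realize the weights for all $n$, together with their limit, as explicit functions of one Poisson process. The theorem then follows path by path from Fatou's lemma and dominated convergence for series. The phase transition is that of the series $\sum_k k^{-p}$ at $p=1$. The proof also weakens one of the hypotheses.

## 1. The theorem

### Setting

For each $n\ge2$, fix real drifts $\delta_1(n),\dots,\delta_n(n)$ with average $\bar\delta(n)$. Consider the system

$$
dX_i(t)=\sum_{j=1}^n\delta_j(n)\,\mathbf 1\{X_i(t)=X_{(j)}(t)\}\,dt+dW_i(t),\qquad 1\le i\le n,
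$$

where $X_{(1)}\ge\dots\ge X_{(n)}$ are the ranked positions and the $W_i$ are independent standard Brownian motions. Such systems are used to model equity markets [1]. Throughout, we assume the stability condition

$$
\alpha_j(n):=\sum_{i=1}^j\bigl(\bar\delta(n)-\delta_i(n)\bigr)>0,\qquad 1\le j<n.
$$

Pal and Pitman [7, Theorem 8] proved that, for fixed $n$, the law of the gaps $(X_{(j)}(t)-X_{(j+1)}(t))_{j<n}$ then converges in total variation to a unique stationary law. Under this law the gaps $Y_1,\dots,Y_{n-1}$ are independent, and $Y_j$ is exponential with rate $2\alpha_j(n)$.

The ranked market weights are $e^{X_{(k)}}/\sum_i e^{X_{(i)}}$. Under the stationary law they are therefore

$$
\mu_k(n)=\frac{e^{-(Y_1+\dots+Y_{k-1})}}{\sum_{i=1}^n e^{-(Y_1+\dots+Y_{i-1})}},\qquad 1\le k\le n. \tag{1}
$$

Set $\mu_k(n)=0$ for $k>n$, and write $\mu(n)=(\mu_k(n))_{k\ge1}$. Empty sums are $0$ and empty products are $1$.

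Let $0<\Gamma_1<\Gamma_2<\cdots$ be the partial sums of independent exponential variables of rate one, that is, the points of a unit-rate Poisson process. For $0<a<1$, the Poisson–Dirichlet law $\mathrm{PD}(a)$ is the law of

$$
\left(\frac{\Gamma_k^{-1/a}}{\sum_{i\ge1}\Gamma_i^{-1/a}}\right)_{k\ge1}. \tag{2}
$$

This is the definition used in [2], following [8, Proposition 10]: the points $(a\Gamma_k)^{-1/a}$ are the ranked points of a Poisson process with intensity $x^{-a-1}dx$ on $(0,\infty)$.

### The known result

**Theorem A (Chatterjee and Pal [2, Theorem 2]).** *Suppose that, for some $\eta\in[0,\infty]$,*

$$
\lim_{n\to\infty}\bigl(\bar\delta(n)-\delta_i(n)\bigr)=\eta\quad\text{for every fixed } i, \tag{E}
$$

$$
\limsup_{n\to\infty}\ \max_{1\le i\le n}\bigl(\bar\delta(n)-\delta_i(n)\bigr)\le\eta. \tag{B}
$$

*Then, as $n\to\infty$:*

1. *If $0<\eta<1/2$, then $\mu(n)$ converges in law to $\mathrm{PD}(2\eta)$.*
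2. *If $1/2\le\eta\le\infty$, then all the weights tend to $0$ in probability.*
3. *If $\eta=0$, then $\mu(n)\to(1,0,0,\dots)$ in probability.*

The proof in [2] treats the three regimes separately.

For part 1, it adapts Talagrand's truncation argument for the Random Energy Model [10] to independent exponential energies. It then splices the top $b$ gaps of the particle system onto that model, bounds the error by gamma-function estimates, and lets $n\to\infty$ and then $b\to\infty$. Part 2 uses an exponential moment bound obtained from Doob's maximal inequality. Part 3 uses a separate first-moment computation.

I know of no simpler published proof. Jourdain and Reygner [5] find the same transition in a mean-field limit, but their approach does not recover the Poisson–Dirichlet law. Itkin [3] reports a related limit theorem for generalized rank Dirichlet laws from his thesis [4], whose proof I have not examined.

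### What is new

The main contribution is the proof in Section 2. It establishes the following stronger statement.

**Theorem 1.** *Assume* (E). *The sequences $\mu(n)$ can be realized on one probability space so that the following hold almost surely.*

**(a)** *If $1/2\le\eta\le\infty$, then $\max_k\mu_k(n)\to0$.*

**(b)** *If $0\le\eta<1/2$ and*

$$
\limsup_{n\to\infty}\ \max_{1\le j<n}\frac{\alpha_j(n)}{j}<\frac12, \tag{B$'$}
$$

*then $\mu(n)$ converges in $\ell^1$. The limit is the sequence* (2) *with $a=2\eta$ if $\eta>0$, and is $(1,0,0,\dots)$ if $\eta=0$.*

Theorem 1 contains Theorem A. Indeed, $\alpha_j(n)/j$ is an average of numbers $\bar\delta(n)-\delta_i(n)$, so (B) implies (B′) when $\eta<1/2$. Almost sure convergence in $\ell^1$ gives convergence in law in both topologies used in [2], the coordinatewise one and that of $\ell^1$.

As in [2], the Pal–Pitman theorem serves only to identify the law (1) for fixed $n$. From there, the proof uses one change of variables, the strong law of large numbers, Fatou's lemma and dominated convergence. It needs no auxiliary model, truncation, extreme value theory, moment estimate or martingale inequality.

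The ingredients are classical. The lemma below is a form of Rényi's representation [9]; its Poisson–Dirichlet version is [8, Proposition 8]. Using the $\Gamma_k$ to prove limit theorems for heavy-tailed sums is the method of LePage, Woodroofe and Zinn [6]. Dividing by the largest weight and comparing with an intermediate exponent both occur in [2], inside expectations. The simplification comes from building the *finite* systems out of the ratios $\Gamma_j/\Gamma_{j+1}$, so that both the limit and a dominating sequence are telescoping products.

## 2. The proof

**Lemma.** *The ratios $R_j=\Gamma_j/\Gamma_{j+1}$, $j\ge1$, are independent, and $\mathbb P(R_j\le r)=r^j$ for $0\le r\le1$.*

*Proof.* The vector $(\Gamma_1,\dots,\Gamma_n)$ has density $e^{-t_n}$ on $\{0<t_1<\dots<t_n\}$. Substitute $t_n=s$ and $t_j=r_jt_{j+1}$, where $s>0$ and $r_1,\dots,r_{n-1}\in(0,1)$. The Jacobian matrix is triangular, with determinant $t_2\cdots t_n=s^{n-1}\prod_{j<n}r_j^{j-1}$. So $(R_1,\dots,R_{n-1},\Gamma_n)$ has the product density

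$$
\Bigl(\prod_{j<n}j\,r_j^{j-1}\Bigr)\frac{s^{n-1}e^{-s}}{(n-1)!}.\qquad\square
$$

**Proof of Theorem 1.** Put $p_j(n)=j/(2\alpha_j(n))$. By the lemma, the variables $-p_j(n)\log R_j$, $j<n$, are independent exponentials with rates $2\alpha_j(n)$. Take them as the gaps $Y_j$ in (1). Then

$$
\mu(n)=\frac{w(n)}{\|w(n)\|_1},\qquad
w_k(n)=\begin{cases}\prod_{j<k}R_j^{\,p_j(n)},&k\le n,\\[2pt] 0,&k>n.\end{cases} \tag{3}
$$

By the strong law, $\Gamma_k/k\to1$ almost surely. Fix such an outcome. The rest of the argument is deterministic.

By (E), $p_j(n)\to p:=1/(2\eta)\in[0,\infty]$ for each $j$. Since $\prod_{j<k}R_j=\Gamma_1/\Gamma_k$, we get

$$
w_k(n)\longrightarrow w_k:=(\Gamma_1/\Gamma_k)^p\qquad\text{for each }k, \tag{4}
$$

where $w=(1,0,0,\dots)$ if $p=\infty$.

**(a)** Here $p\le1$, so $\sum_kw_k=\infty$ because $\Gamma_k\sim k$. Fatou's lemma gives $\|w(n)\|_1\to\infty$. Hence

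$$
\max_k\mu_k(n)=\mu_1(n)=\frac1{\|w(n)\|_1}\longrightarrow0.
$$

**(b)** By (B′), there is $q>1$ such that $p_j(n)\ge q$ for all large $n$ and all $j<n$. Since $0<R_j<1$, for these $n$ and every $k$,

$$
0\le w_k(n)\le\prod_{j<k}R_j^{\,q}=(\Gamma_1/\Gamma_k)^q.
$$

The right side is summable in $k$ because $\Gamma_k\sim k$. By (4) and dominated convergence, $w(n)\to w$ in $\ell^1$. Since $\|w\|_1\ge w_1=1$, it follows that $\mu(n)\to w/\|w\|_1$ in $\ell^1$.

If $\eta=0$, this limit is $(1,0,0,\dots)$. If $\eta>0$, the factor $\Gamma_1^p$ cancels and the limit is (2) with $a=1/p=2\eta$. $\square$

This completes the proof of Theorems 1 and A, including the cases $\eta=0$, $\eta=1/2$ and $\eta=\infty$.

## 3. Further consequences of the coupling

Nothing in this section is needed above. We keep the realization (3) and write $Z_n=\|w(n)\|_1=1/\mu_1(n)$. The notation $x\asymp y$ means that $x/y$ stays between two positive constants. Implicit constants may depend on the outcome, but not on $n$ or $k$.

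### 3.1. The hypotheses

**Condition (E) is necessary for a Poisson–Dirichlet limit.** Suppose $\mu(n)$ converges in law to $\mathrm{PD}(2\eta)$, with $0<\eta<1/2$. The variable $\log(\mu_j(n)/\mu_{j+1}(n))$ is exponential with rate $2\alpha_j(n)$. By (2) and the lemma, its limit law is exponential with rate $2\eta j$. Thus $\alpha_j(n)\to\eta j$ for every $j$, and taking differences gives (E).

**The strict inequality in (B′) cannot be replaced by $\le$.** Any positive numbers $\alpha_1,\dots,\alpha_{n-1}$ arise from some drifts: take $\delta_j=\alpha_{j-1}-\alpha_j$, with $\alpha_0=\alpha_n=0$. Fix $0<\eta<1/2$ and $p=1/(2\eta)$. For large $n$, let $K=\lceil\log\log n\rceil$ and set

$$
\alpha_j(n)=\begin{cases}\eta j,&j<K,\\ j/2,&K\le j<n.\end{cases}
$$

Then (E) holds, and the limit superior in (B′) equals $1/2$. However, (3) gives

$$
Z_n\ge\Bigl(\frac{\Gamma_1}{\Gamma_K}\Bigr)^p\sum_{k=K}^n\frac{\Gamma_K}{\Gamma_k}\asymp K^{1-p}\log\frac nK\longrightarrow\infty.
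$$

So all the weights tend to zero, although $\eta<1/2$.

### 3.2. Rates of decay and the critical limit law

Put $\eta_n=\bar\delta(n)-\delta_1(n)$. Suppose that $\eta_n\to\eta\in[1/2,\infty]$ and that, for some $C>0$ and $0<\gamma<1$,

$$
|\delta_i(n)-\delta_1(n)|\le \frac{C(i-1)}{n}\qquad\text{whenever } i\le\gamma n. \tag{L}
$$

The second result of Chatterjee and Pal [2, Theorem 3] states that, in probability,

$$
\begin{aligned}
\frac{\log\mu_1(n)}{\log n}&\to\frac1{2\eta}-1&&\text{if }\eta>\tfrac12,\\
\frac{\log\mu_1(n)}{\log\log n}&\to-1&&\text{if }\eta_n=\tfrac12+O(1/\log n).
\end{aligned} \tag{5}
$$

The coupling gives a sharper statement.

**Theorem 2.** *Assume $\eta_n\to\eta\in[1/2,\infty]$ and* (L). *Put $s_n=1/(2\eta_n)$ and $H_n=\sum_{k=1}^nk^{-s_n}$. Then, almost surely,*

$$
\mu_1(n)\asymp 1/H_n.
$$

*If $\eta=1/2$, then moreover $H_n\,\mu_k(n)\to1/\Gamma_k$ almost surely for every $k$.*

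To recover (5), note that $H_n\asymp n^{1-s_n}$ when $\eta>1/2$, and $H_n\asymp\log n$ when $\eta_n=1/2+O(1/\log n)$. If $\eta_n=1/2+o(1/\log n)$, then $H_n\sim\log n$, and we obtain the Fréchet limit

$$
\mathbb P\bigl(\mu_1(n)\log n\le x\bigr)\longrightarrow e^{-1/x},\qquad x>0.
$$

*Proof.* Let $c=\min(\gamma,1/(8C))$, and take $n$ so large that $\eta_n\ge3/8$ and $cn\ge1$. For $j\le cn$, condition (L) gives $|\alpha_j(n)/j-\eta_n|\le Cj/n\le1/8$. Hence

$$
|p_j(n)-s_n|=\frac{|\alpha_j(n)/j-\eta_n|}{2\eta_n\,\alpha_j(n)/j}\le\frac{6Cj}{n}.
$$

By the lemma, the variables $E_j=-j\log R_j$ are independent exponentials of rate one. So, almost surely, $\sum_{j<k}E_j=O(k)$ and $\Gamma_k\sim k$. Fix such an outcome. Replacing each $p_j(n)$ by $s_n$ in (3) changes $\log w_k(n)$ by at most $(6C/n)\sum_{j<k}E_j$, provided $k\le cn$. Therefore

$$
w_k(n)=(\Gamma_1/\Gamma_k)^{s_n}\,e^{O(k/n)},\qquad k\le cn. \tag{6}
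$$

Since $s_n$ is bounded, $w_k(n)\asymp k^{-s_n}$ for $k\le cn$. Both sequences are nonincreasing in $k$, so their first $\lfloor cn\rfloor$ terms carry at least a fraction $\lfloor cn\rfloor/n$ of their sums over $k\le n$. Thus $Z_n\asymp H_n$, which is the first claim.

Now let $\eta=1/2$, so that $s_n\to1$. Fatou's lemma gives

$$
H_n\to\infty
\qquad\text{and}\qquad
\frac{H_n}{n^{1-s_n}}\ge\int_{1/n}^1x^{-s_n}\,dx\to\infty.
$$

Fix $0<\varepsilon<c$. In each of the sums $Z_n$ and $H_n$, the terms with $k<1/\varepsilon$ contribute at most $1/\varepsilon$. By monotonicity and (6) at $k=\lfloor\varepsilon n\rfloor$, the terms with $k>\varepsilon n$ contribute $O_\varepsilon(n^{1-s_n})$. Both contributions are $o(H_n)$.

For the remaining terms, $1/\varepsilon\le k\le\varepsilon n$, formula (6) gives

$$
\frac{w_k(n)}{k^{-s_n}}=\Gamma_1^{s_n}\,(k/\Gamma_k)^{s_n}\,e^{O(\varepsilon)}.
$$

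This tends to $\Gamma_1$, uniformly over these $k$, as first $n\to\infty$ and then $\varepsilon\to0$. Hence $Z_n/H_n\to\Gamma_1$. Finally, (6) gives $w_k(n)\to\Gamma_1/\Gamma_k$ for fixed $k$, so

$$
H_n\,\mu_k(n)=\frac{H_n}{Z_n}\,w_k(n)\longrightarrow\frac1{\Gamma_k}.\qquad\square
$$
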